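# Join-the-Shortest Queue in Many-Server Heavy Traffic: Rate of Convergence to Stationarity and Its Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tasks arrive at rate $\lambda<N$ to $N$ exponential servers of rate one, and each task joins a shortest queue (JSQ). The steady state of this system is well understood in the many-server regimes. Much less is known about the time needed to reach it. Braverman proved that the Halfin–Whitt diffusion limit is exponentially ergodic, with an unspecified rate. Banerjee and Mukherjee found that this diffusion behaves very differently for small and large values of its parameter $\beta$, and asked where the change occurs.

We determine the exponential rate of convergence to stationarity. For all $N$ and $\lambda$, it is within absolute constants of $\min\{1,(N-\lambda)^2/N\}$. It equals $(\sqrt N-\sqrt\lambda)^2$ exactly when the spare capacity $N-\lambda$ is at most a critical value, and this value converges to an explicit constant, about $13.5$. We find the asymptotic rate in every many-server regime. Finally, we show that the diffusion has a phase transition at a unique $\beta_c$, above which its rate is strictly smaller than the limit of the $N$-server rates.

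## 1. Introduction

### 1.1. Background and motivation

Fix $\beta>0$, and let $Q=(Q_1,Q_2)$ be the process on $(-\infty,0]\times(0,\infty)$ that solves
$$
\begin{aligned}
dQ_1&=\sqrt2\,dW+(-\beta-Q_1+Q_2)\,dt-dL,\\
dQ_2&=-Q_2\,dt+dL .
\end{aligned}\tag{1.1}
$$
Here $W$ is a standard Brownian motion, and the continuous nondecreasing process $L$ grows only when $Q_1=0$. We study how quickly this process, and the queueing system behind it, forget their initial state.

The queueing system has $N$ servers, each with an infinite buffer and exponential service times of mean one. Tasks arrive in a Poisson stream of rate $\lambda=N-\Delta$ and are sent to a shortest queue. We call $\Delta\in(0,N)$ the *spare capacity*. If $X_j(t)$ counts the servers holding at least $j$ tasks, then $X=(X_1,X_2,\dots)$ is a positive recurrent Markov chain.

In the Halfin–Whitt regime $\Delta\sim\beta\sqrt N$, Eschenfeldt and Gamarnik [6] obtained (1.1) as the limit of $(X_1-N,X_2)/\sqrt N$. Braverman [3] proved that the stationary laws converge as well, and Banerjee and Mukherjee [1, 2] described the tails and the bulk of the limit. Heavier loads lead to one-dimensional diffusions. These were found by Gupta and Walton [8] for fixed $\Delta$, and by Zhao, Banerjee and Mukherjee [18] when $\Delta$ grows like a power of $N$ below $\sqrt N$. You [17] recently proved the interchange of limits in all three regimes.

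These results describe either the steady state or a bounded scaled time interval. They do not give the speed at which the steady state is approached. For an ergodic Markov process with stationary law $\pi$, define the *convergence rate* as the supremum of those $r$ for which every initial state $x$ admits a constant $C_x$ with
$$
\|P_t(x,\cdot)-\pi\|_{TV}\le C_xe^{-rt},\qquad t\ge0 .
$$
For the centralized M/M/$N$ queue this rate is known from the work of van Doorn [5], Gamarnik and Goldberg [7], and van Leeuwaarden and Knessl [11]. Their methods use reversibility and explicit eigenfunctions, and neither is available for JSQ. Questions about rates for JSQ are discussed in [15]. We know of no earlier result that identifies even the order of the rate in the many-server regimes.

### 1.2. Key contributions and our approach

Write $\gamma_N=\gamma_N(\lambda)$ for the convergence rate of $X$. As $N\to\infty$, we obtain the following picture.

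| Spare capacity | Convergence rate $\gamma_N$ |
|---|---|
| $\limsup\Delta<\Delta^*\approx13.5$ | exactly $(\sqrt N-\sqrt\lambda)^2$ |
| $\Delta\to\delta\in(\Delta^*,\infty)$ | $\sim\kappa(\delta)\Delta^2/N$, with $\kappa(\delta)<1/4$ |
| $1\ll\Delta\ll\sqrt N$ | $\sim\frac29\Delta^2/N$ |
| $\Delta\sim\beta\sqrt N$ | $\to\gamma(\beta)$, with $\gamma(\beta)<\beta^2/4$ |
| $\Delta\gg\sqrt N$ | $\to1$ |

The diffusion (1.1) has rate $\min\{\gamma(\beta),\alpha(\beta)\}$, where $\alpha(\beta)$ is an Ornstein–Uhlenbeck eigenvalue. The two curves cross exactly once. This gives a sharp dynamical threshold between the small-$\beta$ and large-$\beta$ regimes, whose separation was left open in [2].

The proofs follow one extra task until its effect on the system disappears. Such couplings appear in Luczak and McDiarmid [13] and Braverman [4], and the use of stochastic order to find rates goes back to work such as [14]. Our main observation is that the system and its extra task are *jointly* monotone. This makes the mean population convex in the initial population, so a diffusion limit determines the survival probability of a single task, even though that task is invisible on the diffusion scale.

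One Lyapunov function, valid in all regimes, then turns information on finite horizons into exponential rates. The exact formula needs a further ingredient, a bound on the service wasted by a critically loaded system.

### 1.3. Organization and notation

Section 2 states the results, and Section 3 develops the general method. Section 4 treats $\Delta=o(\sqrt N)$, and Section 5 treats the Halfin–Whitt regime and lighter loads. Appendix A lists the known facts we use. The remaining lemmas are proved in Appendices B–D.

States are ordered coordinatewise, and $e_j$ is the $j$th unit vector. For a state $x$, put
$$
|x|=\sum_jx_j,\quad S=|x|-N,\quad I=N-x_1,\quad J=\sum_{j\ge2}x_j,\quad \Psi_k=\sum_{j\le k}(N-x_j).
$$
Let $M$ be the length of the longest queue. The *balanced* state $b_n$ has $n$ tasks and queue lengths that differ by at most one. The generator of $X$ is $\mathcal L$. Constants $c,C$ may change from line to line.

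## 2. Main results

### 2.1. The $N$-server system

The first result holds for every system size and every load.

**Theorem 2.1.** *There is an absolute constant $c>0$ such that, for all $N\ge1$ and $0<\lambda<N$,*
$$
c\min\{1,\Delta^2/N\}\le\gamma_N(\lambda)\le\min\{1,(\sqrt N-\sqrt\lambda)^2\}.
$$
*Moreover, the initially empty system satisfies $\|P_t(0,\cdot)-\pi\|_{TV}\le(\lambda/\gamma_N)e^{-\gamma_Nt}$ for all $t\geq 0$.*

Since $(\sqrt N-\sqrt\lambda)^2\le\Delta^2/N$, the two bounds have the same order. To say when the upper bound is attained, let $\mu^*$ be the first positive eigenvalue of the Sturm–Liouville problem
$$
zw''+(1-z)(w'+\mu w)=0\ \text{ on }(0,1),\qquad w\text{ bounded},\quad w'(1)=0. \tag{2.1}
$$
Put $\Delta^*=2\mu^*$. Numerical summation of the power series of $w$ gives $\Delta^*\approx13.5$. The proofs do not use this value.

**Theorem 2.2.** *For each $N$ there is $\Delta_N^*\in[0,N]$ such that*
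$$
\gamma_N(\lambda)=(\sqrt N-\sqrt\lambda)^2\quad\Longleftrightarrow\quad N-\lambda\le\Delta^*_N .
$$
*Moreover, $\Delta_N^*\to\Delta^*$ as $N\to\infty$.*

### 2.2. Many-server asymptotics

For $\delta\in(0,\infty]$, consider the reversible diffusion on $(0,\infty)$ given by
$$
dY=\sqrt2\,dW+\Big[\Big(\frac1Y-\frac1\delta\Big)^+-1\Big]dt .\tag{2.2}
$$
It never reaches zero, because near zero it is a two-dimensional Bessel process with a bounded extra drift. Let $\kappa(\delta)$ be its spectral gap. The drift tends to $-1$ at infinity, so $\kappa(\delta)\le1/4$.

**Theorem 2.3.** *Suppose that $N\to\infty$, $\Delta/\sqrt N\to0$ and $\Delta\to\delta\in(0,\infty]$. Then $N\gamma_N/\Delta^2\to\kappa(\delta)$. We have $\kappa(\delta)<1/4$ for $\delta>\Delta^*$, and $\kappa(\infty)=2/9$.*

In the Halfin–Whitt regime, the rate is expressed through the excursions of $Q_1$ from zero. Let $E$ range over the connected components of $\{s\in[0,t]:Q_1(s)<0\}$, and define
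$$
\Pi_t=\prod_E(1+|E|)e^{-|E|},\qquad \gamma(\beta)=-\limsup_{t\to\infty}\frac1t\log\mathbb E_{(0,1)}\Pi_t .
$$

**Theorem 2.4.** *If $\Delta/\sqrt N\to\beta\in(0,\infty)$, then $\gamma_N\to\gamma(\beta)$. If $\Delta/\sqrt N\to\infty$, then $\gamma_N\to1$. The function $\gamma$ is continuous and nondecreasing, and*
$$
0<\gamma(\beta)<\frac{\beta^2}4,\qquad\lim_{\beta\to0}\frac{\gamma(\beta)}{\beta^2}=\frac29,\qquad\lim_{\beta\to\infty}\gamma(\beta)=1 .
$$

**Remark 1 (Comparison with M/M/$N$).** The centralized queue has rate $(\sqrt N-\sqrt\lambda)^2$ until its spare capacity reaches about $1.857\sqrt N$ [5, 7]. JSQ keeps this rate only while its spare capacity is bounded. For $1\ll\Delta\ll\sqrt N$, JSQ is known to have twice as many waiting tasks as the centralized queue [2, 17, 18]. Theorem 2.3 shows that its relaxation time is longer only by the factor $9/8$.

### 2.3. The phase transition of the diffusion

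Let $\alpha(\beta)$ be the principal Dirichlet eigenvalue of $-f''+xf'$ on $(-\infty,\beta)$, with Gaussian weight.

**Theorem 2.5.** *The convergence rate of (1.1) is $\min\{\gamma(\beta),\alpha(\beta)\}$. There is a unique $\beta_c\in(0,\infty)$ such that $\gamma<\alpha$ on $(0,\beta_c)$ and $\gamma>\alpha$ on $(\beta_c,\infty)$. In particular, the rate is nondecreasing up to $\beta_c$, and then decreases strictly to zero.*

**Remark 2 (Intermittency and the order of limits).** Below $\beta_c$, the slowest process is the clearing of a backlog. Above $\beta_c$, it is the approach of $Q_2$ to the very small values identified in [2], since $Q_2(t)\ge Q_2(0)e^{-t}$. In the $N$-server system, positive values below $N^{-1/2}$ do not exist. This explains why, for $\beta>\beta_c$, the rate of the limit is strictly smaller than the limit of the rates.

We do not have closed forms for $\gamma(\beta)$ or $\beta_c$.

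## 3. Overview of the extra-task approach

### 3.1. The extra task

As in [16], order the servers from the longest queue (rank $1$) to the shortest (rank $N$), and give each rank a Poisson clock of rate one. A ring removes a task from the queue of that rank, and is *wasted* if that queue is empty. Let $\xi(t)$ be the number of arrivals minus the number of rings, and let $U(t)$ count the wasted rings. Then
$$
|X(t)|=|X(0)|+\xi(t)+U(t).\tag{3.1}
$$

Two systems with the same arrivals and clocks preserve the order $x\le x'$. This is clear when a transition changes the same coordinate in both. If an arrival changes coordinates $j<j'$, then $x'_j=N>x_j$. If a ring at rank $r$ meets queues of lengths $l<l'$, then $x'_{l'}\ge r>x_{l'}$.

An arrival to a state $x\le b_n$ with $x\ne b_n$ produces a state that is still at most $b_n$. Hence
$$
X\text{ can leave }\{x\le b_n\}\text{ only by the step }b_n\to b_{n+1}.\tag{3.2}
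$$

Now run $X$ from $x$, and $X^+$ from $x+e_j$, with the same arrivals and clocks. They differ by one task, at level $j$ and rank $r=x_j+1$. A ring at rank $r$ lowers $j$ by one, and an arrival raises $j$ by one if $r=N$. No other transition changes $j$. The systems merge at the time $\tau$ when $j$ reaches $0$.

**Lemma 3.1.** *If $x\le x'$, $j\le j'$ and $\lambda\le\lambda'$, then the chains started from $(x,j)$ and $(x',j')$ can be coupled so that both inequalities persist.*

*Proof.* Give the primed chain additional arrivals at rate $\lambda'-\lambda$. These only raise it. Otherwise use common arrivals and clocks, with one exception: while $j=j'\ge1$, exchange the clocks of the ranks $r=x_j+1$ and $r'=x'_j+1$ in the primed chain.

If $j<j'$, one transition cannot reverse their order. Suppose $j=j'$, so that $r\le r'$. An arrival that raises $j$ also raises $j'$. By the exchange, $j$ and $j'$ fall together, and then $x$ and $x'$ change in the same coordinate.

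It remains to consider, for $r<r'$, a ring at rank $r'$ in $x$ together with a ring at rank $r$ in $x'$. The latter lowers a coordinate $l\ge j$, and $x'_l\ge r>x_j\ge x_l$. So the order is preserved. ∎

Thus
$$
u_t(x,j):=\mathbb P_{(x,j)}(\tau>t)=\mathbb E_{x+e_j}|X(t)|-\mathbb E_x|X(t)|
$$
is nondecreasing in $x$, $j$ and $\lambda$. Put $F_t(n)=\mathbb E_{b_n}|X(t)|$ and $v_t(n)=F_t(n+1)-F_t(n)$. For $n<n'$, we obtain
$$
v_t(n)\le\frac{F_t(n')-F_t(n)}{n'-n}\le v_t(n'),\qquad u_t(x,j)\le v_t(n)\ \text{ if }x+e_j\le b_n.\tag{3.3}
$$

**Lemma 3.2.** *We have $\gamma_N=\lim_t-t^{-1}\log v_t(0)$. This rate is at most $1$ and is nonincreasing in $\lambda$. The last assertion of Theorem 2.1 holds.*

*Proof.* The pair $(0,1)$ is the least state with a surviving task. Hence $v_{t+s}(0)\ge v_t(0)v_s(0)$. The limit $\gamma'$ therefore exists, and $v_t(0)\le e^{-\gamma't}$. It is nonincreasing in $\lambda$, and $v_t(0)\ge e^{-t}$ gives $\gamma'\le1$.

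The backward equation reads $\partial_tF_t(0)=\lambda v_t(0)$. Couple the empty system with a stationary one. Since its law increases to $\pi$,
$$
\|P_t(0,\cdot)-\pi\|_{TV}\le\mathbb E_\pi|X|-F_t(0)=\lambda\int_t^\infty v_s(0)\,ds\le\frac\lambda{\gamma'}e^{-\gamma't}.
$$
With positive probability, $[0,1]$ contains $n$ arrivals and no rings. So $v_t(n)\le C_nv_t(0)$. Adding the tasks of $x$ one at a time and using (3.3), we get $\|P_t(x,\cdot)-P_t(0,\cdot)\|_{TV}\le C_xv_t(0)$. Thus $\gamma_N\ge\gamma'$.

Conversely, $|X(t)|-|X(0)|$ is at most a Poisson variable of mean $\lambda t$. Truncating at $t^2$ shows that $v_t(0)\le t^2\|P_t(e_1,\cdot)-P_t(0,\cdot)\|_{TV}$, up to a superexponentially small error. Thus $\gamma'\ge\gamma_N$. ∎

### 3.2. The critically loaded system

Let $\widetilde{\mathbb P}$ be the law with arrival rate $N$. Put
$$
\rho=\lambda/N,\qquad\vartheta=-\tfrac12\log\rho,\qquad\bar\gamma=(\sqrt N-\sqrt\lambda)^2 .
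$$
If the total rates of arrivals and of rings are both changed to $\sqrt{\lambda N}$, we get the critical system run at speed $\sqrt\rho$. On $[0,t]$, the density of the original law with respect to this one is $e^{-\vartheta\xi(t)-\bar\gamma t}$. In particular,
$$
\mathbb P(\tau>t/\sqrt\rho)=e^{-\bar\gamma t/\sqrt\rho}\,\widetilde{\mathbb E}\big[e^{-\vartheta\xi(t)};\tau>t\big].\tag{3.4}
$$

**Lemma 3.3.** *We have $\gamma_N\le\bar\gamma$, with equality if and only if $\Delta$ is at most some $\Delta_N^*\in[0,N]$.*

*Proof.* Start from $(0,1)$, and let $\varphi(\vartheta)=\lim_tt^{-1}\log\widetilde{\mathbb E}[e^{-\vartheta\xi(t)};\tau>t]$. Then $\gamma_N=\bar\gamma-\sqrt\rho\,\varphi(\vartheta)$.

In the critical system, $F_t(0)\ge\widetilde{\mathbb E}\,\xi(t)^+\to\infty$. So $v_t(0)$ is not integrable, and $\varphi(0)=0$. Since $\widetilde{\mathbb P}(\xi(t)>\epsilon t)$ decays exponentially for every $\epsilon>0$, it follows that $\varphi\ge0$. Finally, $\varphi$ is finite and convex on $[0,\infty)$. Its zero set is therefore a closed interval containing $0$. ∎

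### 3.3. From finite horizons to rates

Define the scales of space and time by
$$
\ell=\frac N{\min\{\Delta,2\sqrt N\}},\qquad T=\frac{\ell^2}N\ge\frac14,\qquad n(R)=N+\lceil R\ell\rceil .
$$

**Lemma 3.4.** *For each $\epsilon\in(0,1/4)$ there is $\ell_0$ with the following property. If $\ell\ge\ell_0$ and $\Delta\le2N^{3/5}$, then some function $V\ge1$ satisfies:*

1. *$T\mathcal LV\le-(\frac14-\epsilon)V+1$.*
2. *$V\ge ce^{J/2\ell}$ at all states, and $V\le C(1+S^+/\ell^3)e^{S^+/2\ell}$ at balanced states.*
3. *For each $A$ there is $R$ such that $V(x)\le A$ implies $x\le b_{n(R)}$.*

*Here $c,C$ depend only on $\epsilon$, and $R$ depends only on $\epsilon$ and $A$.*

The proof is in Appendix B. Below we write $K_tf(x,j)=\mathbb E_{(x,j)}[f(X^+(tT));\tau>tT]$. In bounds on $K_t$, the function $V$ is evaluated at $x+e_j$.

*Proof of Theorem 2.1.* Only the lower bound remains. Take $\epsilon=1/8$. By monotonicity in $\lambda$, we may replace $\Delta$ by $\min\{\Delta,2\sqrt N,N/\ell_0\}$. It then suffices to show that $\gamma_NT\ge c$.

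By Lemma 3.4, $\mathbb E_xV(X(tT))\le e^{-t/8}V(x)+8$. Hence, for each $R'$ and all $t\ge t_0(R')$, we have $F_{tT}(n(R'))\le N+C\ell$, where $C$ does not depend on $R'$. Also $\partial_tF_t\ge\lambda-F_t$, so $F_t(n)\ge\lambda\ge N-4\ell$ for $n\ge N$.

Choose $R$ in Lemma 3.4(3) for $A=32$. By (3.3) with $R'$ large, there is an absolute $t\ge6$ such that $K_t1\le1/4$ on $\{V\le32\}$. Moreover $K_tV\le V/2+8$. Considering the cases $V\le32$ and $V>32$ separately, as in [9], gives
$$
K_t(32+V)\le\tfrac78(32+V).
$$
Iterate this bound and apply Lemma 3.2. ∎

**Proposition 3.5.** *Let $N\to\infty$ with $\Delta\le2N^{3/5}$.*

*(a) Let $0<r<1/4$. Suppose that for every $R$ there is $C_R$ with $\limsup_Nv_{tT}(n(R))\le C_Re^{-rt}$ for all $t$. Then, for every $r'<r$ and all large $N$,*
$$
K_t1\le CVe^{-r't}\quad\text{for all }t\ge0,\tag{3.5}
$$
*with $C$ independent of $N$. In particular, $\liminf_N\gamma_NT\ge r$.*

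*(b) If $\Delta=O(\sqrt N)$, then for all sufficiently large $R$,*
$$
\limsup_N\gamma_NT\le\liminf_{t\to\infty}-\frac1t\log\Big(\liminf_Nv_{tT}(n(R))\Big).
$$

*Proof.* (a) Choose $\epsilon$ with $r_1:=1/4-\epsilon>r$. Off the set $\mathcal C=\{V\le1/(r_1-r)\}$, we have $T\mathcal LV\le-rV$. So the time $\sigma$ at which $X^+$ hits $\mathcal C$ satisfies $\mathbb Ee^{r\sigma/T}\le V$.

Fix $t$. By (3.3), Lemma 3.4(3) and monotonicity in time, for large $N$ we have $K_s1\le C_0e^{-rs}$ on $\mathcal C$ for all $s\le t$. Here $C_0\ge1$ does not depend on $t$. The strong Markov property at $\sigma$ gives $K_s1\le C_0Ve^{-rs}$ everywhere. By Dynkin's formula,
$$
K_tV\le e^{-r_1t}V+\int_0^te^{-r_1(t-s)}K_s1\,ds\le\Big(1+\frac{C_0}{r_1-r}\Big)e^{-rt}V .
$$
For large $t$, the right side is at most $e^{-r't}V$. Iteration gives (3.5).

(b) Take $\epsilon=1/8$, put $n=n(R)$, and start $(X,X^+)$ from $(b_n,b_{n+1})$. For large $t$ we have $\mathbb EV(X(tT))\le9$. So $X(tT)\le b_{n(R_0)}$ with probability at least $3/4$, for an absolute constant $R_0$.

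The process $|X|$ dominates an infinite-server queue started with $N$ tasks. By Chebyshev's inequality, $|X(tT)|\ge\lambda-2\sqrt N\ge N-C\ell$ with probability at least $3/4$. By the central limit theorem, $\xi$ then gains $(R+C+1)\ell$ in time $T$ with probability bounded below.

For $R\ge R_0$, (3.2) now shows that the event
$$
\mathcal E=\{X(s)\ge b_n\text{ for some }s\in[tT,(t+1)T]\}
$$
has probability at least $p>0$, uniformly in large $t$ and $N$.

Both $\mathcal E$ and $\{\tau>(t+1)T\}$ are increasing events for the chain $(X,j)$. Lemma 3.1 and Fact A.2 show that they are positively correlated. Whenever $X\ge b_n$, a surviving extra task has level at least $\lfloor n/N\rfloor+1$. The strong Markov property and Lemma 3.1 therefore give
$$
v_{tT+s}(n)\ge p\,v_{(t+1)T}(n)\,v_s(n),\qquad s\ge0 .
$$
Iterating, we get $\gamma_NtT\le-\log\big(p\,v_{(t+1)T}(n)\big)$. Let $N\to\infty$ and then $t\to\infty$. ∎

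## 4. Analysis in the regime $\Delta=o(\sqrt N)$

Here $\ell=N/\Delta$ and $T=N/\Delta^2$. The three lemmas of this section are proved in Appendix C.

### 4.1. One-dimensional estimates

Let $G_t(y)=\mathbb E_yY(t)$ for the diffusion (2.2). Its drift is nonincreasing. Hence two solutions with the same noise stay ordered, and their distance does not increase. The first lemma is a version of the limit theorems in [8, 17, 18], for the initial states that we need.

**Lemma 4.1.** *Under the hypotheses of Theorem 2.3, $(F_{tT}(n(y))-N)/\ell\to G_t(y)$ for all $t,y>0$.*

**Lemma 4.2.**

1. *For all $0<y<y'$, we have $G_t(y')-G_t(y)\le Ce^{-\kappa(\delta)t}$. For each $\epsilon>0$, there are $y<y'$ with $G_t(y')-G_t(y)\ge ce^{-(\kappa(\delta)+\epsilon)t}$.*
2. *$\kappa(\infty)=2/9$, and $\kappa(\delta)<1/4$ for $\delta>\Delta^*$.*
3. *If $\delta<\Delta^*$, then $\int_0^\infty e^{t/4}(G_t(y')-G_t(y))\,dt<\infty$ for all $0<y<y'$.*

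### 4.2. Bounds on the wasted service

A diffusion limit alone cannot give an exact rate. By (3.1) and (3.4), we also need an exponential moment for the service wasted during the entire life of the extra task. Long excursions of the critical system are the danger, and the next lemma shows that they waste very little.

**Lemma 4.3.** *Fix $p>0$. There are $R,c,C$ such that the following holds for all large $N$. Start the critical system from $b_n$, and put $z=n/N$. Let $\sigma$ be the first time $t\ge N$ at which $X(t)$ is balanced, and put $z_\sigma=|X(\sigma)|/N$. Then $\widetilde{\mathbb E}\sigma\le CN$, and*
$$
\widetilde{\mathbb E}\Big[e^{pU(\sigma)/N}\sqrt{1+z_\sigma}\Big]\le
\begin{cases}\sqrt{1+z}-cz^{-3/2},&z>R,\\ C,&z\le R.\end{cases}
$$

### 4.3. Proofs of the main results

*Proof of Theorem 2.3.* By (3.3) and Lemma 4.1, for $y<y'\le R$,
$$
\frac{G_t(y')-G_t(y)}{y'-y}\le\liminf_Nv_{tT}(n(R))\le\limsup_Nv_{tT}(n(R))\le G_t(R+1)-G_t(R).
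$$
Now apply Lemma 4.2 and both parts of Proposition 3.5. ∎

*Proof of Theorem 2.2.* Lemma 3.3 provides $\Delta_N^*$. For fixed $\Delta>\Delta^*$, Theorem 2.3 gives $\gamma_N<\bar\gamma$ for large $N$. It remains to fix $\Delta<\Delta^*$ and show that $\gamma_N\ge\bar\gamma$ for large $N$.

Work under $\widetilde{\mathbb P}$, and let $U$ count the wasted rings of $X^+$. For large $N$ we have $\vartheta\le\Delta/N$. Take $p=2\Delta$ in Lemma 4.3, and let $\mathcal C=\{b_n:n\le RN\}$.

Start $X^+$ in $\mathcal C$. Observe it at the successive times obtained by repeating the stopping rule $\sigma$. Let $\sigma_k$ be the $k$th of these times at which $X^+\in\mathcal C$. Then $\sigma_k\ge kN$. Lemma 4.3 and optional stopping give
$$
\widetilde{\mathbb E}e^{2\vartheta U(\sigma_k)}\le C^k .\tag{4.1}
$$
The same lemma shows that the observed chain exceeds $z=A$ before returning to $\mathcal C$ with probability at most $C/\sqrt A$. It also bounds the mean number of steps before one of these two events by $CA^{3/2}$. Each step has mean length at most $CN$. So, for fixed $k$, the variables $\sigma_k/N$ are tight, uniformly in $N$ and in the initial state.

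We claim that some $k$ satisfies, for all large $N$ and all initial pairs with $X^+(0)\in\mathcal C$,
$$
\widetilde{\mathbb E}\big[e^{\vartheta U(\sigma_k)};\tau>\sigma_k\big]\le\tfrac12 .\tag{4.2}
$$
First consider the event $\{\sigma_k\le AN\}$, with $A$ an integer. By (3.1), $U(\sigma_k)\le RN-\xi(\sigma_k)$. Changing back to the original measure bounds the contribution of this event by
$$
e^{\vartheta RN}\sum_{i=k}^Ae^{\bar\gamma(i+1)N/\sqrt\rho}\,\mathbb P(\tau>iN).
$$
We have $N=\Delta^2T$ and $\bar\gamma N\to\Delta^2/4$. Put $y=R\Delta$. By (3.3) and Lemma 4.1, the upper limit of this expression as $N\to\infty$ is at most
$$
C\sum_{i\ge k}e^{i\Delta^2/4}\big(G_{i\Delta^2}(y+1)-G_{i\Delta^2}(y)\big).
$$
The series converges by Lemma 4.2(3), because $G_t(y+1)-G_t(y)$ is nonincreasing in $t$. Fix $k$ so that this bound is below $1/4$. This choice does not depend on $A$.

By (4.1), tightness and the Cauchy–Schwarz inequality, we can now choose $A$ so that $\{\sigma_k>AN\}$ contributes at most $1/4$. This proves (4.2).

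Since $U$ is nondecreasing, (4.1) and (4.2) give
$$
\widetilde{\mathbb E}e^{\vartheta U(\tau)}\le\sum_{l\ge0}\widetilde{\mathbb E}\big[e^{\vartheta U(\sigma_{(l+1)k})};\tau>\sigma_{lk}\big]\le C^k\sum_{l\ge0}2^{-l}<\infty,
$$
where $\sigma_0=0$. Starting from $(0,1)$, we have $-\xi(t)\le1+U(t)$. Hence (3.4) gives $v_t(0)\le C'e^{-\bar\gamma t}$, and so $\gamma_N\ge\bar\gamma$. ∎

## 5. Analysis in the Halfin–Whitt regime

### 5.1. Coupling estimates

The following lemmas concern (1.1) and are proved in Appendix D. Write $\Sigma=Q_1+Q_2$. The first lemma shows that $\Pi_t$ measures the effect of an infinitesimal amount of extra work.

**Lemma 5.1.** *Let $Q,Q'$ solve (1.1) with the same $W$ and with $Q(0)\le Q'(0)$. Then $Q\le Q'$ at all times, and $D=\Sigma'-\Sigma$ satisfies $D(t)\le D(0)\Pi'_t$. If $Q_1(0)=0$, then also $D(t)\ge D(0)\Pi_t$.*

The second converts closeness in distance into closeness in total variation, provided that the boundary is visited.

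**Lemma 5.2.** *Let $\mathcal Z$ be the event that $Q_1$ has a zero in $(1,2]$. For $x\le x'$ and measurable $0\le f\le1$,*
$$
\mathbb E_{x'}[f(Q(2));\mathcal Z]\le\mathbb E_x[f(Q(2));\mathcal Z]+C\|x'-x\|_1 .
$$

**Lemma 5.3.** *For fixed $t$ and $y$, we have $\mathbb E_{(0,y)}\Pi_t\to(1+t)e^{-t}$ as $\beta\to\infty$.*

### 5.2. Proofs of the main results

*Proof of Theorem 2.4.* Let $\Delta/\sqrt N\to\beta$, and start from $b_n$ with $(n-N)/\sqrt N\to y>0$. Fact A.1 gives $(F_t(n)-N)/\sqrt N\to\mathbb E_{(0,y)}\Sigma(t)$. The required uniform integrability follows from Lemma 3.4 and from $S(t)\ge S(0)+\xi(t)$. By (3.3) and Lemma 5.1, for $0<y_-<y<y_+$,
$$
\mathbb E_{(0,y_-)}\Pi_t\le\liminf_Nv_t(n)\le\limsup_Nv_t(n)\le\mathbb E_{(0,y_+)}\Pi_t .\tag{5.1}
$$

From $(0,y_-)$, the diffusion reaches $(0,y_+)$ before time $1$ with positive probability. The functional $\Pi$ is multiplicative at zeros of $Q_1$, and $\Pi_1\ge e^{-1}$. Together with (5.1), this shows that every starting point $(0,y)$ gives the same exponent $\gamma(\beta)$. Also $\gamma(\beta)\le1$, because $\Pi_t\ge e^{-t}$.

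Since $1/(4T)\to\min\{\beta^2/4,1\}$, Proposition 3.5 and Lemma 3.3 yield
$$
\gamma_N\to\hat\gamma(\beta):=\min\{\gamma(\beta),\beta^2/4\}.
$$
The function $\hat\gamma$ is positive by Theorem 2.1, and nondecreasing by Lemma 3.2.

Given $\beta_k\to0$, choose $N_k$ so large that $\Delta_k=\beta_k\sqrt{N_k}\to\infty$ and $\gamma_{N_k}/\hat\gamma(\beta_k)\to1$. Theorem 2.3 shows that $\hat\gamma(\beta_k)/\beta_k^2\to2/9$. In particular, $\gamma(\beta)<\beta^2/4$ for small $\beta$.

For $q>1$, Girsanov's theorem and Hölder's inequality give
$$
\gamma(\beta)\ge(1-1/q)\gamma(\beta')-(q-1)(\beta-\beta')^2/4 .
$$
Optimizing over $q$ and exchanging $\beta$ with $\beta'$, we obtain $|\sqrt{\gamma(\beta)}-\sqrt{\gamma(\beta')}|\le|\beta-\beta'|/2$. So $\gamma$ is continuous, and $\gamma(\beta)<\beta^2/4$ extends to every $\beta$. Thus $\hat\gamma=\gamma$.

Finally, let $\Delta/\sqrt N\to\infty$. By monotonicity we may assume that $\Delta\le N^{3/5}$. Here $T=1/4$. Monotonicity in $\lambda$, (5.1) and Lemma 5.3 give $\limsup_Nv_t(n(R))\le(1+t)e^{-t}$. Proposition 3.5(a) then shows that $\gamma_N\to1$. The same diagonal argument as above gives $\gamma(\beta)\to1$. ∎

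*Proof of Theorem 2.5.* By Theorem 2.4 and Fact A.3, the function $\gamma-\alpha$ is continuous and increases strictly from $-1$ to $1$. This gives $\beta_c$. It remains to identify the rate.

*The rate is at least $\min\{\gamma,\alpha\}$.* Fix an initial state $x$. Sample $x^\pi$ from the stationary law, and put $x'=(0,\max\{x_2,x_2^\pi\})$. Run the three solutions with the same noise. Let $Q'$ start from $x'$, and let $Q$ be either of the other two. By Lemma 5.1, their distance never exceeds its initial value. Since $\pi$ has all moments, the moments of all three processes are bounded uniformly in time.

Let $r<\gamma(\beta)$ and $a=\min\{\beta,2\}/2$. By (3.5), Lemma 3.4(2) and (5.1),
$$
\mathbb E_{(0,y)}\Pi_t\le\min\{1,Ce^{ay-rt}\}\le\big(Ce^{ay-rt}\big)^{1-\epsilon}.
$$
Lemma 3.4 bounds the stationary mean of $V$ uniformly in $N$. So Fact A.1 and Fatou's lemma give $\mathbb E_\pi e^{aQ_2}<\infty$. Lemma 5.1 and Hölder's inequality now show that
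$$
\mathbb E\|Q'(t)-Q(t)\|_1\le C_re^{-rt}\quad\text{for every }r<\gamma(\beta).\tag{5.2}
$$

Fix an integer $t\ge2$ and a function $0\le f\le1$. For $0\le k<t$, put
$$
f_k(z)=\mathbb E_z\big[f(Q(t-k-1));\ Q_1\text{ has no zero in }(0,t-k-1]\big].
$$
Between zeros, $Q_1+\beta$ dominates an Ornstein–Uhlenbeck process. By Fact A.3,
$$
f_k(z)\le C(1+|z_1|)e^{-\alpha(t-k)} .
$$

Decompose $\mathbb Ef(Q'(t))$ according to the last interval $(k,k+1]$, $k\ge1$, that contains a zero of $Q_1'$. The probability that there is no such interval is at most $Ce^{-\alpha t}$. Discard the event $|Q_1'(k+1)|>e^{\epsilon t}$, whose probability is superexponentially small. Then apply Lemma 5.2 at time $k-1$ to a multiple of $f_k\mathbf 1_{\{|z_1|\le e^{\epsilon t}\}}$. With (5.2), this gives
$$
\mathbb Ef(Q'(t))-\mathbb Ef(Q(t))\le Ce^{-\alpha t}+Ce^{\epsilon t}\sum_{k=1}^{t-1}e^{-rk}e^{-\alpha(t-k)} .
$$
The bound is uniform in $f$, so it bounds the total variation distance. Use it for both choices of $Q$. As the distance to stationarity is nonincreasing in $t$, the claim follows.

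*The rate is at most $\gamma$.* By Lemma 5.1, the moment bounds and Hölder's inequality,
$$
\mathbb E_{(0,1)}\Pi_t\le\mathbb E_{(0,2)}\Sigma(t)-\mathbb E_{(0,1)}\Sigma(t)\le C_\epsilon\big\|P_t((0,2),\cdot)-P_t((0,1),\cdot)\big\|_{TV}^{1-\epsilon}.
$$

*The rate is at most $\alpha$.* Let $0<\eta<\min\{\beta,x_2\}$. The set $\{Q_1\le-\beta,\ Q_2\le\eta\}$ has positive stationary mass. Indeed, from any state, a steeply decreasing Brownian path keeps $Q_1$ low while $Q_2$ decays.

From this set, and until $Q_1$ hits zero, $Q_1+\beta-\eta$ stays below an Ornstein–Uhlenbeck process started at $0$. By stationarity and Fact A.3,
$$
\pi(Q_2\le\eta e^{-t})\ge e^{-(\alpha(\beta-\eta)+o(1))t}.
$$
The process started from $x$ gives this event probability zero at time $t$, because $Q_2(t)\ge x_2e^{-t}$. Let $\eta\to0$. ∎

## Appendix A. Known results used in the proofs

**Fact A.1.** Equation (1.1) has a unique solution, which is a continuous function of the initial state and the driving path. Suppose that $\Delta/\sqrt N\to\beta$, that $X_3(0)=0$, and that $(X_1-N,X_2)/\sqrt N$ converges at time $0$. Then this process converges weakly to $Q$ on bounded intervals [6]. The diffusion is ergodic, and the stationary laws converge [3]. Its stationary law has moments of all orders [1].

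**Fact A.2 (Harris [10]).** Consider a stochastically monotone Markov chain with bounded rates, started from a fixed state, whose jumps all join comparable states. Then increasing events of its path are positively correlated.

The usual proof applies on our countable state space. For bounded increasing $f,g$, we have
$$
P_t(fg)-P_tf\,P_tg=\int_0^tP_s\Gamma(P_{t-s}f,P_{t-s}g)\,ds\ge0,
$$
where $\Gamma(f,g)$ is the sum over jumps of the rate times the product of the two increments. Conditioning on the first time point extends this by induction to finitely many times. The hitting event in Proposition 3.5 is a limit of such events.

**Fact A.3.** Let $dO=\sqrt2\,dW-O\,dt$, and let $\tau_b$ be the hitting time of $b>0$. The eigenvalue $\alpha(b)$ is continuous and decreases strictly from $\alpha(0)=1$ to $\alpha(\infty)=0$. Moreover,
$$
\mathbb P_w(\tau_b>t)\le C_b(1+|w|)e^{-\alpha(b)t}\quad(w\le b),\qquad\mathbb P_0(\tau_b>t)=e^{-(\alpha(b)+o(1))t}.
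$$
These are standard. For $w\ge0$, the first bound follows from monotonicity and the $L^2$ bound on the killed semigroup. For $w<0$, one also uses that the time to reach $0$ has tail at most $C(1+|w|)e^{-t}$.

## Appendix B. Proof of Lemma 3.4

All $o(1)$ terms refer to $\ell\to\infty$, uniformly in the admissible $N$ and $\Delta$. Put
$$
\Delta'=\frac N\ell\le\min\{\Delta,4\ell\},\quad\theta=\frac1{2\ell},\quad K=\frac\ell\epsilon,\quad k=\Big\lceil\frac{8K}N\Big\rceil,\quad K'=\Delta'+\frac Kk\le\frac N4 .
$$
Also put $B=\max\{N,\ell\}$ and $\nu=B^{-3/4}$.

Let $\psi(0)=0$ and $\psi'(u)=\min\{u/K,1\}$. Define $\Phi=S+\psi(\Psi_k)$ and $J_k=\sum_{j>k}x_j$. Since $S+\Psi_k=(k-1)N+J_k$,
$$
\max\{S,\ J-K/2\}\le\Phi\le(k-1)N+J_k .\tag{B.1}
$$
Let $\chi(z)=\cosh((z-z_0)^+)$, where $z_0=z_0(\epsilon)$ is large. Set
$$
V_1=\chi(\theta\Phi),\qquad H=e^{-\nu S}\sum_{j\ge3}x_je^{(\theta+\nu)N(j-2)},\qquad V=V_1+\ell^{-3}H .
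$$
The first term controls the population, and the second controls isolated long queues.

**Drift of $H$.** Services reduce the sum in $H$ at a relative rate of at least $1-e^{-\nu N}$. An arrival can raise $x_j$ only if $S\ge N(j-2)$. Therefore
$$
\mathcal LH\le\big[\nu\Delta+2N\nu^2-(1-e^{-\nu N})\big]H+Ne^{\theta S}.
$$
Here $\nu\Delta+2N\nu^2=o(\min\{1,\nu N\})$. Since $4T\ge1$ and $\nu NT=\nu\ell^2\to\infty$, we also have $T(1-e^{-\nu N})\ge1/4-o(1)$. Finally, $e^{\theta S}\le2e^{z_0}V_1$. Thus
$$
T\mathcal L(\ell^{-3}H)\le-(\tfrac14-o(1))\ell^{-3}H+o(1)V_1 .\tag{B.2}
$$

**Drift of $V_1$.** The jumps of $\Phi$ have size at most one. The function $\Psi_k$ rises at rate $x_1-x_{k+1}$, and falls at rate $\lambda$ when it is positive. With $p=\psi'(\Psi_k)$, Taylor's formula gives
$$
\mathcal L\Phi\le(1-p)(I-\Delta)-px_{k+1}+N/K .
$$
Since $I\le\Psi_k/k$, we have $(1-p)I\le pK/k$. There are three cases.

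*Case 1: $x_{k+1}\ge K'$.* Then $\mathcal L\Phi\le-(1-\epsilon)\Delta'$. We have $\chi'\ge\chi-1$ and $\chi''\le\chi$, while $\theta\Delta'=1/(2T)$ and $N\theta^2=1/(4T)$. Hence
$$
T\mathcal LV_1\le-\tfrac{1-\epsilon}2(V_1-1)+(\tfrac14+o(1))V_1 .
$$

*Case 2: $x_{k+1}<K'$ and $M\le2k$.* By (B.1), $\Phi\le8K+kK'\le C_\epsilon\ell$. For $z_0$ large, this gives $V_1=1$ and $\mathcal LV_1=0$.

*Case 3: $x_{k+1}<K'$ and $M>2k$.* By (B.1) and $kN\ge B$,
$$
S\le\Phi\le(k-1)N+(M-k)N/4\le N(M-2)-B/4 .
$$
So $H\ge V_1\exp(B^{1/4}/4)$. The crude bound $T|\mathcal LV_1|\le C\ell V_1$ then gives $T|\mathcal LV_1|+V_1=o(\ell^{-3}H)$.

In each case, adding (B.2) proves (1).

**The remaining properties.** The lower bound in (2) follows from (B.1). At a balanced state, $\Phi\le8K+S^+$ and $H\le S^+e^{\theta S}$. This gives the upper bound.

For (3), let $V(x)\le A$. Then $S\le J\le C\ell$. If $M\le2$, then $x\le b_{N+J}$. If $M\ge3$, then $H\le A\ell^3$ gives
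$$
N(M-2)\le S+\nu^{-1}\log(A\ell^3)\le C\ell+N/2 .
$$
Thus $N(M-1)\le4C\ell$, and $x\le b_{NM}\le b_{n(4C)}$. ∎

## Appendix C. Proofs of the estimates in the regime $\Delta=o(\sqrt N)$

*Proof of Lemma 4.1.* Measure time in units of $T$, and put $Y_N=S/\ell$. Fix $\eta,t_0>0$. Let $\zeta$ be the minimum of $t_0$ and the exit time of $Y_N$ from $(\eta,1/\eta)$.

Before $\zeta$, (3.2) gives $M\le2+1/(\eta\Delta)\le C$. Hence $X_2\ge S/(M-1)\ge c\ell$. In original time, $I$ therefore rises at rate at most $N-c\ell$, and it falls at rate $N-\Delta$ when positive. Since $I(0)=0$ and $\Delta=o(\ell)$, comparison with an M/M/1 queue gives
$$
\mathbb E[(I(t)+1)^2;\,t<\zeta]\le C\Delta^2 .\tag{C.1}
$$

Next, before $\zeta$,
$$
|X_2-\min\{S,N\}|\le I+\min\Big\{N-X_2,\sum_{j\ge3}X_j\Big\}\le I+C(\Psi_2X_3)^{1/2}.
$$
If $\delta=\infty$, then $X_3=0$ for large $N$. If $\delta<\infty$, then $\mathcal L\Psi_2^2\le-2\Psi_2X_3+CN$, and so $\mathbb E\int_0^\zeta\Psi_2X_3\,dt\le CN=o(\ell^2)$. In both cases,
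$$
\mathbb E\int_0^\zeta\big(X_2/\ell-\min\{Y_N,\Delta\}\big)^2dt\to0 .\tag{C.2}
$$

Put $A_N(t)=\int_0^{t\wedge\zeta}(I+1)\Delta^{-1}ds$. By (C.1), these processes are tight. Up to time $\zeta$,
$$
Y_N(t)=Y_N(0)+\sqrt2\,W_N(t)+A_N(t)-(1+1/\Delta)t,
$$
where $W_N$ is a martingale with vanishing jumps whose quadratic variation tends to $t$.

Now apply Dynkin's formula to the identity
$$
\mathcal L\,\tfrac12I(I+1)=N+\Delta I-I(I+1)-(I+1)X_2,
$$
and divide by $\ell^2=NT$. By (C.1), the boundary term, the martingale term and the terms $\Delta I$ and $I(I+1)$ vanish in probability on $\{t<\zeta\}$. With (C.2), we get
$$
\int_0^t\min\{Y_N,\Delta\}\,dA_N-t\to0\quad\text{in probability on }\{t<\zeta\}.
$$
So every limit satisfies $dA=dt/\min\{Y,\delta\}$, and hence solves (2.2) until it leaves $(\eta,1/\eta)$. Letting $\eta\to0$ gives $Y_N\Rightarrow Y$. The means converge by Lemma 3.4 and the bound $S(t)\ge S(0)+\xi(t)$. ∎

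*Proof of Lemma 4.2.* (1) The stationary variance of $G_t$ is at most $Ce^{-2\kappa t}$. Since $G_t$ is nondecreasing, the upper bound follows.

Smooth, compactly supported functions of mean zero are dense among the square-integrable functions of mean zero. So one of them, say $f$ with support in $[y,y']$, has spectral mass in $[\kappa,\kappa+\epsilon]$. By the ordered coupling, the oscillation of $P_tf$ on $[y,y']$ is at most $\|f'\|_\infty(G_t(y')-G_t(y))$. Hence
$$
ce^{-(\kappa+\epsilon)t}\le\langle f,P_tf\rangle\le C(G_t(y')-G_t(y)).
$$

(2) For $\delta=\infty$, the function $(y-3)e^{y/3}$ is a square-integrable eigenfunction of the generator, with eigenvalue $-2/9$. It has exactly one zero, so Sturm's oscillation theorem gives $\kappa(\infty)=2/9$. The full spectrum of this process is given in [12].

For $\delta<\infty$, the process $Z(t)=Y(\delta^2t)/\delta$ has generator
$$
\mathcal Af=f''+(g-\delta)f',\qquad g(z)=(1/z-1)^+ .
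$$
Its gap is $\delta^2\kappa(\delta)$. Its stationary density is proportional to $q(z)e^{-\delta z}$, where $q(z)=ze^{-z}$ on $(0,1]$ and $q=e^{-1}$ on $[1,\infty)$. For $f=e^{\delta z/2}\phi$ with bounded support, integration by parts gives
$$
\int\Big(f'^2-\frac{\delta^2}4f^2\Big)qe^{-\delta z}\,dz=\int\Big(\phi'^2-\frac\delta2g\phi^2\Big)q\,dz .
$$

Problem (2.1) reads $-(qw')'=\mu gqw$. Its first two eigenfunctions are $1$, with eigenvalue $0$, and a function $w$ with one zero, with eigenvalue $\mu^*$. Normalize $w(1)=1$, and put $w=1$ on $[1,\infty)$.

If $\delta>2\mu^*$, the form on the right is negative definite on the span of $1$ and $w$. It remains so after multiplication by a cutoff that decreases slowly to zero beyond $z=1$. The resulting two-dimensional space contains a nonzero $f$ of mean zero. Hence $\kappa(\delta)<1/4$.

(3) If $f'=e^{\delta z/2}h$, then
$$
\Big(\mathcal Af+\frac{\delta^2}4f\Big)'=e^{\delta z/2}\mathcal G_\delta h,\qquad\mathcal G_\delta h=h''+gh'+\Big(g'+\frac\delta2g\Big)h .
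$$
For $\delta=\Delta^*$, the $C^2$ function $f_*=e^{\mu^*z}w$ solves $\mathcal Af_*=-(\mu^*)^2f_*$. It is first negative and then positive. So $qe^{-\Delta^*z}f_*'$ first increases from zero and then decreases to zero.

It follows that $h_*=w'+\mu^*w$ is positive, is asymptotic to a positive multiple of $z$ at $0$, and solves $\mathcal G_{\Delta^*}h_*=0$. For $\delta<\Delta^*$,
$$
\mathcal G_\delta h_*=-\tfrac12(\Delta^*-\delta)gh_*\le0,
$$
and this is bounded away from zero on each interval $(0,1-\eta]$.

Let $h_1\ge0$ be smooth, zero near $0$, and equal to $1-e^{-\delta z/2}$ on $[1/2,\infty)$. Since $g(1)=0$ and $g'\le0$, we have $e^{\delta z/2}\mathcal G_\delta h_1\le-c$ on $[1-\eta,\infty)$ for small $\eta$. Take $h=h_*+\epsilon h_1$ with $\epsilon$ small. The corresponding $f$ is increasing, and $(\mathcal Af+\delta^2f/4)'\le-c$ almost everywhere.

For solutions $Z\le Z'$ with the same noise, the process
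$$
e^{\delta^2t/4}\big(f(Z'_t)-f(Z_t)\big)+c\int_0^te^{\delta^2s/4}(Z'_s-Z_s)\,ds
$$
is therefore a nonnegative local supermartingale. Taking expectations proves (3). ∎

*Proof of Lemma 4.3.* **Step 1: moments over a fixed time.** The variable $U(N)$ is largest when the system starts empty. In that case, compare with the system of arrival rate $N-1$. The critical system receives $N$ additional tasks on average by time $N$. So Lemma 3.4 gives $\widetilde{\mathbb E}|X(N)|\le CN$.

The Doob martingale of $|X(N)|$ has jumps of size at most one, because $0\le u_t\le1$. It jumps at rate at most $2N$. Hence every exponential moment of $|X(N)|/N$ is bounded uniformly in $N$. By (3.1), the same holds for $U(N)/N$. By the Markov property, for each $a>0$ and every initial state,
$$
\widetilde{\mathbb E}\exp\Big(\frac aN\Big[U(kN)+\sup_{t\le kN}|\xi(t)|\Big]\Big)\le C_a^k,\qquad k\ge1.\tag{C.3}
$$

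**Step 2: unbalanced periods are short.** At the start of such a period, $M\le|X|/N+2$. During the period, no arrival creates a queue of length $M$ or more. So in each interval of length $2\log N$, either the period ends or $M$ falls, with conditional probability at least $1/2$.

If the period lasts a time $t\ge N$, then $M$ has fallen by at least $t/(8\log N)$, except with probability $Ce^{-ct/\log N}$. As $M\ge|X|/N$, the walk $\xi$ must then have fallen by $N(t/(8\log N)-2)$. This also has probability at most $Ce^{-ct/\log N}$.

On average, at most $2N^2$ periods begin in $[0,N]$. Thus
$$
\widetilde{\mathbb P}(\sigma>N+t)\le CN^2e^{-ct/\log N},\qquad t\ge N .
$$
Combine this with (C.3) by the Cauchy–Schwarz inequality. It follows that
$$
\Theta=\Big(\sigma+U(\sigma)+\sup_{t\le\sigma}|\xi(t)|\Big)\Big/N
$$
has any prescribed exponential moment bounded, uniformly in $n$ and large $N$. This proves the bound on $\widetilde{\mathbb E}\sigma$ and the case $z\le R$.

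**Step 3: little service is wasted at high levels.** Let $z$ be large, and put $k=\lfloor z/2\rfloor$. While $\big||X|/N-z\big|\le z/10$, (3.2) gives $M\le1.1z+1$. This forces $X_{k+1}\ge N/2$, since otherwise $|X|/N\le(M+k)/2<0.9z$.

During this time, $\Psi_k$ starts from $0$, rises at rate at most $N/2$, and falls at rate $N$ when positive. So $\Psi_k\ge i$ has probability at most $2^{-i}$. Since $I\le\Psi_k/k$, the mean of $I$ during this time is at most $2^{1-k}$.

On $\{\Theta\le z/10\}$, these bounds apply up to time $\sigma\le zN$. The complementary event has probability at most $Ce^{-z}$. Therefore
$$
\widetilde{\mathbb E}U(\sigma)/N\le Ce^{-cz}.\tag{C.4}
$$

**Step 4: concavity.** Put $d=z_\sigma-z=(\xi(\sigma)+U(\sigma))/N$. Wald's identities give $\widetilde{\mathbb E}\xi(\sigma)=0$ and $\widetilde{\mathbb E}\xi(\sigma)^2\ge2N^2$. By (C.4) and the moments of $\Theta$, for large $z$,
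$$
\widetilde{\mathbb E}d\le Ce^{-cz},\qquad\widetilde{\mathbb E}\min\{d^2,z^2\}\ge1,\qquad\widetilde{\mathbb E}\big[(e^{pU(\sigma)/N}-1)\sqrt{1+z_\sigma}\big]\le Ce^{-cz}.
$$
Now take expectations in
$$
\sqrt{1+z+d}\le\sqrt{1+z}+\frac d{2\sqrt{1+z}}-cz^{-3/2}\min\{d^2,z^2\},
$$
and choose $R$ large. ∎

## Appendix D. Proofs of the estimates in the Halfin–Whitt regime

*Proof of Lemma 5.1.* The differences $D_i=Q_i'-Q_i$ are continuous and of finite variation. They satisfy
$$
dD_1=(D_2-D_1)\,dt-dL'+dL,\qquad dD_2=-D_2\,dt+dL'-dL .
$$
On $\{D_1<0\}$ we have $dL'=0$, and on $\{D_1>0\}$ we have $dL=0$. The measure $dD_1$ vanishes on $\{D_1=0\}$, so $dD_2$ vanishes there too. In each case, $d(D_1^-+D_2^-)\le0$. This proves that the order is preserved.

Next, $\dot D=-D_1=D_2-D\le0$. Consider an excursion of $Q_1'$ from zero that starts at time $s$. Neither local time grows during it, so $D_2(s+u)\le D(s)e^{-u}$. Hence $D(s+u)\le D(s)(1+u)e^{-u}$. Multiplying over excursions gives the upper bound.

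On the zero set of $Q_1$, we have $D_1=0$ and $\dot D=0$. On an excursion of $Q_1$ that starts at a zero $s$, only $L'$ can grow. So $D_2(s+u)\ge D(s)e^{-u}$, and $D(s+u)\ge D(s)(1+u)e^{-u}$. Since $\log D$ is Lipschitz when $D(0)>0$, the lower bound follows. ∎

*Proof of Lemma 5.2.* The reflection condition and the equation for $Q_2$ are together equivalent to
$$
Q_2(s)=\max\Big\{Q_2(0)e^{-s},\ \sup_{u\le s}e^{u-s}\Sigma(u)\Big\}.\tag{D.1}
$$
Let $Q'$ start from $x'$, and put $d=\|x'-x\|_1$. Define $\hat\Sigma(s)=\Sigma'(s)-d(1-s)^+$. Define $\hat Q_2$ from $\hat\Sigma$ and $x_2$ by (D.1), and put $\hat Q_1=\hat\Sigma-\hat Q_2$.

Then $0\le Q_2'-\hat Q_2\le d$ and $|Q_1'-\hat Q_1|\le d$. Hence $\hat Q$ solves (1.1) from $x$, with an adapted drift of size at most $2d$ added to $\sqrt2\,W$. By Girsanov's theorem and Pinsker's inequality, its law on $[0,2]$ is within $Cd$ of $\mathbb P_x$ in total variation.

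If $Q_1'(s)=0$ for some $s\in(1,2]$, then $\hat Q_2(s)\ge\hat\Sigma(s)=Q_2'(s)$. So $\hat Q=Q'$ from time $s$ onward. The inequality follows. ∎

*Proof of Lemma 5.3.* Fix the path of $W$, and let $\beta\ge4(y+1)$. Until $Q_2$ exceeds $y+1$, the drift of $Q_1$ on $[-\beta/4,0]$ is at most $-\beta/2$.

Once $\beta/4$ exceeds the oscillation of $\sqrt2\,W$ on $[0,t]$, the process $Q_1$ cannot return from $-\beta/4$ to zero during this period. Every zero $s$ in the period then satisfies $L(s)+\beta s/2\le\sqrt2\,W(s)$.

As $\beta\to\infty$, the last such zero and its local time both tend to $0$. So $Q_2$ stays below $y+1$ on $[0,t]$, and $\Pi_t\to(1+t)e^{-t}$. Bounded convergence completes the proof. ∎

## References

1. S. Banerjee and D. Mukherjee. Join-the-shortest queue diffusion limit in Halfin–Whitt regime: Tail asymptotics and scaling of extrema. *Ann. Appl. Probab.* 29 (2019).
2. S. Banerjee and D. Mukherjee. Join-the-shortest queue diffusion limit in Halfin–Whitt regime: Sensitivity on the heavy-traffic parameter. *Ann. Appl. Probab.* 30 (2020).
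3. A. Braverman. Steady-state analysis of the join-the-shortest-queue model in the Halfin–Whitt regime. *Math. Oper. Res.* 45 (2020).
4. A. Braverman. The join-the-shortest-queue system in the Halfin–Whitt regime: Rates of convergence to the diffusion limit. *Stoch. Syst.* 13 (2023).
5. E. A. van Doorn. *Stochastic Monotonicity and Queueing Applications of Birth–Death Processes.* Springer, 1981.
6. P. Eschenfeldt and D. Gamarnik. Join the shortest queue with many servers. The heavy-traffic asymptotics. *Math. Oper. Res.* 43 (2018).
7. D. Gamarnik and D. A. Goldberg. On the rate of convergence to stationarity of the M/M/N queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* 23 (2013).
8. V. Gupta and N. Walton. Load balancing in the nondegenerate slowdown regime. *Oper. Res.* 67 (2019).
9. M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI*, Birkhäuser, 2011.
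10. T. E. Harris. A correlation inequality for Markov processes in partially ordered state spaces. *Ann. Probab.* 5 (1977).
11. J. S. H. van Leeuwaarden and C. Knessl. Transient behavior of the Halfin–Whitt diffusion. *Stochastic Process. Appl.* 121 (2011).
12. V. Linetsky. The spectral representation of Bessel processes with constant drift: Applications in queueing and finance. *J. Appl. Probab.* 41 (2004).
13. M. J. Luczak and C. McDiarmid. On the maximum queue length in the supermarket model. *Ann. Probab.* 34 (2006).
14. R. B. Lund, S. P. Meyn and R. L. Tweedie. Computable exponential convergence rates for stochastically ordered Markov processes. *Ann. Appl. Probab.* 6 (1996).
15. D. Mukherjee. Rates of convergence of the join the shortest queue policy for large-system heavy traffic. *Queueing Syst.* 100 (2022).
16. D. Mukherjee, S. C. Borst, J. S. H. van Leeuwaarden and P. A. Whiting. Universality of power-of-$d$ load balancing in many-server systems. *Stoch. Syst.* 8 (2018).
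17. W. You. Routing information and stationary limits in many-server load balancing. arXiv:2611.19766 (2026).
18. Z. Zhao, S. Banerjee and D. Mukherjee. Many-server asymptotics for join-the-shortest-queue in the super-Halfin–Whitt scaling window. *Math. Oper. Res.*; arXiv:2106.00121.
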